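# Slits and hulls at the explosion time of the chordal Komatu–Loewner equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Murayama proved that when the Komatu–Loewner equation for slits explodes, the nearest slit approaches the driving function. He also conjectured that explosion means that the hull touches or swallows a slit, and that every such slit approaches the driving function. We prove this conjecture, with an explicit rate. We show that the whole slit configuration and the conformal maps converge at the explosion time, and we identify the limits. We also obtain the sharp lower bound for the explosion time and consequences for stochastic Komatu–Loewner evolutions.

## 1. Introduction

### The equation

A *standard slit domain* is $D=\mathbb H\setminus\bigcup_{j=1}^N C_j$, where the segments $C_j=[a_j,b_j]+iy_j$ are disjoint, $a_j<b_j$ and $y_j>0$. The corresponding vectors $\mathbf s=(y_j,a_j,b_j)_j$ form an open set $\mathsf{Slit}\subset\mathbb R^{3N}$.

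Let $\Psi_D$ be the complex Poisson kernel of Brownian motion with darning [CFR]. Put $\Phi_D=-\pi\Psi_D$, so that $\Phi_{\mathbb H}(z,\xi)=1/(z-\xi)$. For a continuous real driving function $\xi$, the Komatu–Loewner equations [BF, CFR, CF] are
$$\dot e(t)=2\Phi_{D_t}(e(t),\xi(t)),\qquad D_0=D,\tag{1}$$
$$\partial_tg_t(z)=2\Phi_{D_t}(g_t(z),\xi(t)),\qquad g_0(z)=z.\tag{2}$$
Here $e(t)$ runs over the endpoints of the slits $C_j(t)$ of $D_t$. Equation (1) is an ODE for $\mathbf s(t)\in\mathsf{Slit}$, with explosion time $\zeta$. For $t<\zeta$, $g_t$ maps $D\setminus F_t$ conformally onto $D_t$, where $F_t$ is a growing hull. Put
$$R(t)=\min_j\operatorname{dist}(C_j(t),\xi(t)),\qquad y_0=\min_jy_j(0).$$

### Previous results

Murayama [M1, Theorem 3.1], refining a comment of Bauer and Friedrich [BF], proved that $R(t)\to0$ as $t\uparrow\zeta$ if $\xi\in C[0,\infty)$ and $\zeta<\infty$. He proved the same for stochastic Komatu–Loewner evolutions (SKLE) whose coefficients are bounded on each set $\{R>r\}$, his Condition (B). In [M3] he showed that the SKLE corresponding to $\mathrm{SLE}_6$ explodes almost surely.

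The introduction of [M1] conjectures the following picture for $\xi\in C[0,\infty)$ and $\zeta<\infty$:

- the hull stays bounded;
- it touches or swallows a slit at time $\zeta$;
- if $C_j$ is touched or swallowed, then $C_j(t)$ approaches $\xi(t)$.

To my knowledge this has remained open.

Theorem 3.1 of [M1] also states that $\zeta\ge2y_0^2$. This inequality is false, as Theorem 4 below shows. In the proof of [M1, Lemma 3.4], Koebe's theorem gives $4/(\pi r)$ rather than $1/(4\pi r)$. The corrected argument yields $\zeta\ge y_0^2/16$.

### New results

Throughout, $T<\infty$, $\xi$ is continuous on $[0,T)$, and (1) has a solution on $[0,T)$. The main case is $T=\zeta$. Nothing is assumed about $\xi$ as $t\uparrow T$ unless stated.

Let $\ell$ be the greatest length of a slit of $D$, and $d$ the least distance between two slits ($d=\infty$ if $N=1$). Set
$$\Lambda=\pi+2\ell/d,\qquad K=16(N+1)\sqrt\Lambda .$$

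**Theorem 1 (bounds uniform up to explosion).**

(a) The functions $y_j(t)^2+4t$ and $(\operatorname{Im}g_t(z))^2+4t$ are nondecreasing.

(b) For $0\le s<t<T$,
$$g_s(F_t\setminus F_s)\subset\Big[\min_{[s,t]}\xi-K\sqrt{t-s},\ \max_{[s,t]}\xi+K\sqrt{t-s}\Big]\times\big(0,2\sqrt{t-s}\,\big].$$

Part (b) extends a familiar estimate for the Loewner equation, cf. [LSW, Lemma 2.1]. The important feature is that $K$ depends only on the initial domain.

Let $F=\bigcup_{t<T}F_t$, which has height at most $2\sqrt T$. Let $H$ and $\Omega$ be the components of $\mathbb H\setminus\overline F$ and $D\setminus\overline F$, respectively, that contain all points of large imaginary part. We say that the slit $C_j$

- is *touched* if it meets $\overline F$;
- is *swallowed* if it lies in a component of $\mathbb H\setminus\overline F$ other than $H$;
- *survives* if it has a neighbourhood $U$ with $U\setminus C_j\subset\Omega$, and is *lost* otherwise.

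Since $F\subset D$, a surviving slit lies in $H$. So touched and swallowed slits are lost. The word "lost" also covers a slit enclosed jointly by $F$ and other slits.

**Theorem 2 (geometric characterization of explosion).**

(a) $C_j$ is lost if and only if $y_j(t)\to0$ as $t\uparrow T$. In that case $y_j(t)\le2\sqrt{T-t}$.

(b) The surviving slits $C_j(t)$ converge to the slits of a standard slit domain $D_T$ (which is $\mathbb H$ if none survives). The maps $g_t$ converge locally uniformly on $\Omega$ to a conformal map $g_T$ of $\Omega$ onto $D_T$.

(c) The following are equivalent:

1. $\mathbf s(t)$ has no limit in $\mathsf{Slit}$ as $t\uparrow T$;
2. some slit is lost;
3. some slit is touched or swallowed;
4. $\int_0^TR(t)^{-2}\,dt=\infty$.

For $\xi\in C[0,\infty)$, the evolution can therefore be restarted at time $\zeta$ in a domain with fewer slits. After at most $N$ restarts it is defined for all time.

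Write $\omega_U(z,E)$ for the probability that Brownian motion from $z$ first leaves $U$ at a point of $E$.

**Theorem 3 (the lost slits).** Let $C_j$ be lost.

(a) For every $s<T$,
$$\operatorname{dist}(C_j(s),\xi(s))\le\sup_{s\le t<T}|\xi(t)-\xi(s)|+(K+2)\sqrt{T-s}.$$

(b) Suppose that $F$ is bounded, as it is whenever $\xi$ is bounded. Then $C_j(t)$ converges to a compact interval $I_j\subset\mathbb R$, and
$$\omega_{D_T}(g_T(z),I_j)=\omega_\Omega(z,C_j),\qquad z\in\Omega.\tag{3}$$
Thus $I_j$ is a point exactly when $C_j$ has harmonic measure zero in $\Omega$. The intervals of different lost slits have disjoint interiors.

(c) Suppose that $\xi(t)\to X\in\mathbb R$. Then $X\in I_j$, so all but at most two of the lost slits shrink to $X$. If $X$ is interior to $I_j$, then
$$\dot y_j(t)\to-\frac{2\pi}{|I_j|},\qquad\text{and hence}\qquad y_j(t)\sim\frac{2\pi(T-t)}{|I_j|}.$$

Theorems 1(b), 2(c) and 3(a) prove the three parts of Murayama's conjecture. They also contain his theorem that $R(t)\to0$ for $\xi\in C[0,\infty)$.

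**Theorem 4 (sharp lower bound).** For every $\xi\in C[0,\infty)$ we have $\zeta\ge y_0^2/4$. For every $N\ge1$ the constant $1/4$ is best possible, even for $\xi\equiv0$.

Finally, couple (1) with $d\xi=\alpha(\xi,\mathbf s)\,dB_t+\beta(\xi,\mathbf s)\,dt$, where $\alpha,\beta$ are locally Lipschitz on $\mathbb R\times\mathsf{Slit}$. In the next theorem $\zeta$ is the lifetime of this diffusion. Theorems 1–3 apply pathwise on $\{\zeta<\infty\}$ with $T=\zeta$.

**Theorem 5 (random driving functions).**

(a) Suppose that $\alpha,\beta$ are bounded on $\mathbb R\times\mathcal K$ for each compact $\mathcal K\subset\mathsf{Slit}$, which is implied by Condition (B). Then almost surely $\zeta\ge y_0^2/4$, and on $\{\zeta<\infty\}$ some slit is touched or swallowed.

(b) Suppose that $\alpha,\beta$ are bounded. Then almost surely on $\{\zeta<\infty\}$, the vector $(\xi(t),\mathbf s(t))$ converges in $\mathbb R^{3N+1}$, and every lost slit satisfies
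$$\operatorname{dist}(C_j(t),\xi(t))=O\Big(\sqrt{(\zeta-t)\,|\log(\zeta-t)|}\Big).$$

(c) For every $D$ with $N\ge1$, every $\xi_0\in\mathbb R$ and every $\kappa>0$, the evolution driven by $\xi_0+\sqrt\kappa B_t$ explodes with positive probability.

The proofs do not use the results of [M1]. They rest on estimates for $\Phi_D$ that remain uniform as the domain degenerates.

## 2. Standard facts

We use the following results from [CFR], [CF, Sections 2, 4 and 5] and [M2, Section 2 and Theorem 4.6]. For the expansion of $\Phi$ at infinity, see also [M4, Section 3.2].

**(F1) The kernel.** Write $\Phi=\Phi_D(\cdot,\xi)=u-iv$. This function is holomorphic in $D$, and $v>0$ there. The function $v$ extends continuously to $\mathbb H$, with a constant value $v_j$ on $C_j$. The difference $\Phi(z)-1/(z-\xi)$ extends holomorphically across $\mathbb R\cup\{\infty\}$ and is real on $\mathbb R$. At infinity, $\Phi(z)=1/z+O(z^{-2})$. The right side of (1) is locally Lipschitz on $\mathbb R\times\mathsf{Slit}$.

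**(F2) The flow.** For $z\in D$, equation (2) has a unique solution $g_t(z)\in D_t$ on a maximal interval $[0,t_z)\subset[0,T)$. If $t_z<T$, then $g_t(z)\to\xi(t_z)$. For $t<T$, the set $F_t=\{z\in D:t_z\le t\}$ is a *hull*: it is bounded and relatively closed in $\mathbb H$, and $\mathbb H\setminus F_t$ is simply connected. The map $g_t:D\setminus F_t\to D_t$ is conformal and takes the boundary component $C_j$ to $C_j(t)$. It extends by reflection across $\mathbb R\setminus\overline{F_t}$, and $g_t(z)=z+2t/z+O(z^{-2})$.

By uniqueness, the evolution restarted at time $s$ has maps $g_t\circ g_s^{-1}$ and hulls $g_s(F_t\setminus F_s)$.

**(F3) Curves.** A simple curve that starts at $\xi_0\in\mathbb R$ and then stays in $D$ can be parametrized so that its initial segments are the hulls $F_t$ of a unique continuous driving function, with $\xi(0)=\xi_0$.

We record three elementary consequences. Let $f$ be nonconstant and holomorphic in $U\setminus C_j$, where $U$ is a connected neighbourhood of $C_j$. Suppose that $\operatorname{Im}f$ has a constant limit on $C_j$. By Schwarz reflection, $f$ continues across either side of the slit. Near an endpoint $e$ it is holomorphic in $\sqrt{z-e}$, so $|f'(z)|=O(|z-e|^{-1/2})$. Since $(\operatorname{Im}f)_y=(\operatorname{Re}f)_x$ and $f$ has a single value at each endpoint,
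$$\int_{a_j}^{b_j}\big[(\operatorname{Im}f)_y^+-(\operatorname{Im}f)_y^-\big]\,dx=0,\tag{4}$$
where $\pm$ denotes the upper and lower sides.

**(P1)** In every neighbourhood of $C_j$, $\operatorname{Im}f$ takes values both above and below its value on $C_j$. Otherwise Hopf's lemma would contradict (4). In particular, $v_j>0$.

**(P2)** Let $\widehat D$ be $D$ together with $\mathbb R\setminus\{\xi\}$ and the two sides and endpoints of each slit. Then $u$ has no local extremum on $\widehat D$. Indeed, at a boundary point it extends by even reflection, in the local coordinate, to a nonconstant harmonic function.

**(P3)** Suppose that $f$ is holomorphic in $D\cap\{\operatorname{Im}z>\eta\}$, that $\operatorname{Im}f$ is constant on each slit there, and that $f=c/z+O(z^{-2})$ with $c$ real. Then
$$\int_{\mathbb R}\operatorname{Im}f(x+iy)\,dx=-\pi c\qquad(y>\eta).$$
For large $y$ this follows from the expansion. The integral of $f\,dz$ around a slit is real, so Cauchy's theorem and continuity give the identity for all $y>\eta$. In particular,
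$$\int_{\mathbb R}v(x+iy)\,dx=\pi\qquad(y>0).\tag{5}$$

## 3. Estimates for the kernel

In this section $D$ is any standard slit domain with $N$ slits, and $\xi\in\mathbb R$. The Cauchy–Riemann equations read $u_x=-v_y$ and $u_y=v_x$.

The first lemma says that the sharp half-plane bound holds in every slit domain. Its proof adapts Baernstein's star function [Ba]. Comparisons of this type for anisotropic elliptic equations appear in [ATDL].

**Lemma 1.** $v(x+iy)\le1/y$ on $\mathbb H$.

*Proof.* For $r\ge0$ and $y>0$, define
$$V(r,y)=\sup\Big\{\int\theta(x)v(x+iy)\,dx:\ 0\le\theta\le1,\ \int\theta=2r\Big\}.$$
By (5), $0\le V\le\pi$. Since $v$ is bounded and uniformly continuous above any positive height, $V$ is continuous. For $r>0$, the supremum is attained by
$$\theta=\mathbf 1_{\{v>c\}}+c'\mathbf 1_{\{v=c\}}$$
for suitable $c>0$ and $c'\in[0,1]$. This $\theta$ has compact support and is constant on each slit at height $y$.

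We claim that $V$ is subharmonic in the open quadrant. If not, there are a disc, a harmonic function $h$ on it, and $\varepsilon>0$ such that
$$V(r,y)-h(r,y)+\varepsilon\Big(y^2+\sum_j|y-y_j|\Big)\tag{6}$$
has an interior maximum $(r_*,y_*)$. Let $\theta$ be the maximizer described above for this point.

Suppose first that $y_*$ is the height of a slit. Put $J(y)=\int\theta(x)v(x+iy)\,dx$. Then $J(y)\le V(r_*,y)$, with equality at $y_*$. The endpoint bound on $\Phi'$ and dominated convergence show that $J'$ has one-sided limits at $y_*$. They agree by (4), because $\theta$ is constant on each slit at that height. So $J$ is differentiable at $y_*$. Fixing $r=r_*$ and replacing $V$ by $J$ in (6) gives a function with a strictly convex corner at a local maximum, which is impossible.

Suppose next that $y_*$ is not the height of a slit. Then $v(\cdot+iy_*)$ is real analytic, positive, and tends to zero at infinity. Hence $\theta$ is almost everywhere the indicator of a finite union of intervals $[p_k,q_k]$, with $p_1<q_1<p_2<\dots<q_m$. For small $\delta=r-r_*$, the set
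$$E_r=[p_1-\delta,q_1+\delta]\cup\bigcup_{k\ge2}[p_k+\delta,q_k+\delta]$$
has measure $2r$. Thus $J(r,y)=\int_{E_r}v(x+iy)\,dx$ is at most $V(r,y)$, with equality at $(r_*,y_*)$. In a strip about the line $y=y_*$, choose a harmonic $P$ with $P_x=v$. Then $J$ is a sum of terms $\pm P(\text{const}\pm r,y)$, so it is harmonic. Replacing $V$ by $J$ in (6) gives a function with Laplacian $2\varepsilon>0$ at a local maximum, which is again impossible. This proves the claim.

The function $V-2\arctan(r/y)$ is bounded and subharmonic in the quadrant. Its upper limit is at most $0$ at every boundary point other than $0$ and $\infty$. By the extended maximum principle, $V\le2\arctan(r/y)$. Dividing by $2r$ and letting $r\downarrow0$ proves the lemma. ∎

**Lemma 2.** $|\Phi(z)|\le A/\operatorname{Im}z$ on $\widehat D\setminus\mathbb R$, where $A=14(N+1)$.

*Proof.* Let $y=\operatorname{Im}z$ and $\delta=y/(4(N+1))$. There is an interval $(\eta-\delta,\eta+\delta)\subset(y/2,y)$ containing no slit height. On the line at height $\eta$, the gradient bound for positive harmonic functions gives $|u_x|\le|\nabla v|\le2v/\delta$.

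By (5), $\int|u_x|\,dx\le2\pi/\delta$ along this line. Since $u$ vanishes at both ends, $|u|\le\pi/\delta$ on it. By (P2) the same bound holds above it. With Lemma 1, this gives $|\Phi(z)|\le(4\pi(N+1)+1)/y\le A/y$. ∎

**Lemma 3.**

(a) Suppose that the rectangle $(x_0-r,x_0+r)\times(0,h)$ lies in $D$, that $|\xi-x_0|\ge r$, and that $v\le m$ on the top side. Then
$$v(x_0+iy)\le(m/h+2/r^2)\,y\qquad(0<y\le h).$$

(b) With $R=\min_k\operatorname{dist}(C_k,\xi)$, we have $v_j\le27y_j/R^2$ for every $j$.

*Proof.* (a) Compare $v$ on the rectangle with
$$\frac{my}h+\frac y{|z-x_0-r|^2}+\frac y{|z-x_0+r|^2}.$$
This harmonic function dominates $v$ on the boundary, by Lemma 1 on the vertical sides. If $\xi$ is a corner, use that $v-y/|z-\xi|^2\to0$ there. The maximum principle gives (a).

(b) Put $r=R/3$ and $Q=[\xi-r,\xi+r]\times[0,r]$. Apply (a) with $x_0=\xi\pm r$, $h=r$ and $m=1/r$. Together with Lemma 1, this gives $v-3y/r^2\le0$ on $\partial Q\cap\mathbb H$. The same function vanishes on $\mathbb R\setminus Q$ and has nonpositive upper limit at infinity. A positive maximum over $\mathbb H\setminus Q$ cannot be attained in $D$, and by (P1) it cannot be attained on a slit. So $v\le3y/r^2$ outside $Q$. ∎

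For $\Lambda\ge1$, call $D$ *$\Lambda$-separated* if every open rectangle in $D$ whose top and bottom sides lie on slits has width at most $\Lambda$ times its height.

Without slits, the flow pushes points horizontally away from $\xi$. The next lemma bounds how strongly it can pull them towards $\xi$ when slits are present.

**Lemma 4.** If $D$ is $\Lambda$-separated, then
$$(\operatorname{Re}z-\xi)\,u(z)\ge-64(N+1)^2\Lambda\qquad(z\in D).$$

*Proof.* By mirror symmetry we may assume $\varepsilon=\operatorname{Re}z-\xi>0$. Put $w=\varepsilon/(4(N+1))$. Since $2w<\varepsilon/(2N+1)$, some closed interval of length $2w$ in $(\xi,\operatorname{Re}z)$ contains none of the numbers $a_j,b_j$. Translate so that it is $[-w,w]$. Every slit meeting the strip $|x|\le w$ then crosses it completely.

On the half-strip $0<x<w$, $y>0$, consider
$$q(x,y)=v(x+iy)-v(-x+iy).$$
It is harmonic off the slits. It vanishes on the slits, on the left and bottom sides, and at infinity. On the right side, $|q|\le1/y$ by Lemma 1. The function
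$$p(x,y)=\frac y{(x-w)^2+y^2}-\frac y{(x+w)^2+y^2}+\frac x{4w^2}$$
is nonnegative and harmonic in the half-strip. It is at least $1/y$ on the right side, because $y/(4w^2+y^2)\le1/(4w)$. Hence $|q|\le p$. Dividing by $2x$ and letting $x\downarrow0$, we obtain
$$|u_y(iy)|=|v_x(iy)|\le\frac{2wy}{(w^2+y^2)^2}+\frac1{8w^2}\le\frac2{w^2}\qquad(iy\in D).\tag{7}$$

Put $h=w/\Lambda\le w$. We claim that
$$u(iy)\ge-A/h-2/w\qquad(iy\in D).\tag{8}$$
For $y\ge h$ this follows from Lemma 2. For $y<h$, let $S$ be the component of $D\cap i\mathbb R$ containing $iy$.

Suppose that $S$ is the lowest component. On the real ray $(\xi,\infty)$ we have $u_x=-v_y\le0$, and $u$ tends to $0$ at infinity. So $u(0)\ge0$, and (7) gives $u(iy)\ge-2/w$.

Otherwise $S$ is unbounded or joins two slits. In the latter case, separation shows that its length is at least $2w/\Lambda>h$. In both cases $S$ contains $ih$, and (8) follows from (7) and Lemma 2 at $ih$.

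By (P2) and $u(\infty)=0$, the lower bound (8) holds throughout $\widehat D\cap\{x\ge0\}$. Therefore
$$\varepsilon u(z)\ge-4(N+1)(A\Lambda+2)\ge-64(N+1)^2\Lambda.\qquad∎$$

## 4. Proof of Theorem 1

By Lemma 1, the height $y(t)$ of a slit or of a trajectory satisfies $\dot y=-2v\ge-2/y$. This proves (a). Note also that all heights decrease, since $v>0$.

For (b), we first use the length–area method to show that *every $D_t$ is $\Lambda$-separated, with $\Lambda=\pi+2\ell/d$*. For $N=1$ there is nothing to prove. Otherwise, consider a rectangle $Q\subset D_t$ whose top and bottom lie on $C_j(t)$ and $C_k(t)$. Necessarily $j\ne k$. The function
$$\varphi=\big(1-\operatorname{dist}(\cdot,C_j)/d\big)_+$$
equals $1$ on $C_j$ and $0$ on $C_k$. So $\varphi\circ g_t^{-1}$ changes by $1$ along each vertical segment crossing $Q$. Cauchy–Schwarz and conformal invariance of the Dirichlet integral give
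$$\frac{\operatorname{width}Q}{\operatorname{height}Q}\le\int_Q|\nabla(\varphi\circ g_t^{-1})|^2\le\int_{\mathbb C}|\nabla\varphi|^2\le\frac{\pi d^2+2\ell d}{d^2}=\Lambda.$$

Now let $z\in F_t\setminus F_s$. Then $s<t_z\le t$ and $g_r(z)\to\xi(t_z)$ as $r\uparrow t_z$. Part (a) gives $\operatorname{Im}g_s(z)\le2\sqrt{t-s}$.

Put $x(r)=\operatorname{Re}g_r(z)-\max_{[s,t]}\xi$ for $s\le r<t_z$. While $x(r)>0$, Lemma 4 gives $\dot x\ge-128(N+1)^2\Lambda/x$, that is, $\frac d{dr}x^2\ge-K^2$. Since $x(t_z-)\le0$, we conclude that $x(s)\le K\sqrt{t-s}$. The bound on the left is symmetric. ∎

## 5. Proof of Theorem 2

**(a)** Suppose that $\lim y_j(t)>0$. Choose $s$ with $y_j(s)>2\sqrt{T-s}$, and let
$$U_s=D_s\cap\{\operatorname{Im}z>2\sqrt{T-s}\}.$$
The set $g_s^{-1}(U_s)$ is open and connected, and it contains all points of large imaginary part. By Theorem 1(b) it misses $F$. Hence
$$g_s^{-1}(U_s)\subset\Omega.\tag{9}$$
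Since $U_s\cup C_j(s)$ is a neighbourhood of $C_j(s)$, the slit $C_j$ survives.

For the converse, the functions $\operatorname{Im}g_t$ are positive and harmonic on $\Omega$, and they decrease in $t$. By Theorem 1(a), their limit is positive at points of large imaginary part. Harnack's theorem then shows that
$$\inf_{t<T}\ \min_E\operatorname{Im}g_t>0\qquad\text{for every compact }E\subset\Omega.\tag{10}$$

If $C_j$ survives, choose a loop $\gamma_j\subset\Omega$ with winding number $\delta_{jk}$ about each $C_k$. By continuity in $t$, the loop $g_t\circ\gamma_j$ has winding number $\delta_{jk}$ about $C_k(t)$. Therefore $y_j(t)\ge\min_{\gamma_j}\operatorname{Im}g_t$, which is bounded away from zero by (10).

This proves the equivalence. The bound $y_j(t)\le2\sqrt{T-t}$ for lost slits follows from Theorem 1(a).

**(b)** By Lemma 2, the endpoints of a surviving slit move with bounded speed. So $C_j(t)$ converges to a horizontal segment or point $C_j(T)\subset\mathbb H$. Let $D_T$ be the complement in $\mathbb H$ of these limits.

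By (10) and Lemma 2, $g_t$ converges locally uniformly on $\Omega$ to a holomorphic map $g_T:\Omega\to\mathbb H$. It is nonconstant by Theorem 1(a), and hence univalent by Hurwitz's theorem.

For $z\in\Omega$, Rouché's theorem shows that a fixed disc about $g_T(z)$ lies in $g_t(\Omega)\subset D_t$ for all $t$ near $T$. Thus $g_T(z)\in D_T$.

Conversely, let $w\in D_T$, and take a closed disc $\Delta\subset D_T$ centred at $w$. For $s$ near $T$ we have $\Delta\subset U_s$, so $g_s^{-1}(\Delta)\subset\Omega$ by (9). Theorem 1(a) and Lemma 2 give
$$g_T\circ g_s^{-1}(z)=z+O(T-s)\quad\text{uniformly on }\Delta.$$
By Rouché's theorem, this map takes the value $w$ when $s$ is close to $T$. Hence $g_T(\Omega)=D_T$.

It remains to show that $D_T$ is a standard slit domain. For surviving slits $C_j$ and $C_k$, the loop $g_T\circ\gamma_j\subset D_T$ has winding number $\delta_{jk}$ about $C_k(T)$. So the limit slits are disjoint.

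Suppose that $C_j(T)$ were a point. Then $g_T^{-1}$, which takes values in $\mathbb H$, would extend holomorphically to it. The loop $g_T\circ\gamma_j$ is null-homologous in $D_T\cup C_j(T)$, and its image $\gamma_j$ winds once about $C_j$. By the argument principle, the extension would take every value in $C_j$. But it takes no such value on $D_T$, and only one point has been added. This is a contradiction.

**(c)** Conditions 1 and 2 are equivalent by (a) and (b), and we have already noted that 3 implies 2.

If 3 fails, all slits lie in $H$. Removing finitely many disjoint compact segments from a domain leaves it connected. So $H\setminus\bigcup_jC_j=\Omega$, and every slit survives. Thus 2 implies 3.

By Lemma 3(b),
$$\log y_j(t)\ge\log y_j(0)-54\int_0^tR(r)^{-2}\,dr,$$
so 2 implies 4. If no slit is lost, then $R(t)\ge\min_jy_j(t)$ is bounded away from zero, and 4 fails. ∎

## 6. Proof of Theorem 3

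**(a)** We may assume that $\rho=\sup_{s\le t<T}|\xi(t)-\xi(s)|$ is finite. By Theorem 1(b), $g_s(F\setminus F_s)$ lies in
$$Q=\big\{|x-\xi(s)|\le\rho+K\sqrt{T-s},\quad 0\le y\le2\sqrt{T-s}\big\}.$$
The open set $D_s\setminus Q$ is connected. Indeed, from any of its points one can move slightly to a height that carries no slit, and then go horizontally to infinity away from $Q$. As in (9), it follows that $g_s^{-1}(D_s\setminus Q)\subset\Omega$.

If $C_j(s)$ missed $Q$, the slit $C_j$ would therefore survive. So $C_j(s)$ meets $Q$, which proves (a).

**(b)** If $\xi$ is bounded, then so is $F$, by Theorem 1(b). Choose $L$ so that $B(0,L)$ contains $\overline F$ and all slits of $D$. After reflection, $g_t$ is univalent on $\{|z|>L\}$ and equals $z+O(1/z)$ at infinity. The image of such a map contains $\{|w|>2L\}$ [Po, Chapter 1]. Hence
$$C_k(t)\subset\overline{B(0,2L)}\qquad\text{for all }k\text{ and }t<T.\tag{11}$$

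Take any sequence $t_n\uparrow T$ along which each lost slit $C_k(t_n)$ converges, say to $I_k\subset\mathbb R$.

These intervals have disjoint interiors. Otherwise, choose a nondegenerate closed interval $I$ in an overlap that contains no endpoint of any $I_k$. For large $n$, each lost slit either spans the vertical strip over $I$ or misses it, and at least two span it. Two consecutive ones bound a rectangle in $D_{t_n}$ of width $|I|$ and height tending to zero. This contradicts $\Lambda$-separation.

We now prove (3) for these subsequential limits. We use the standard fact that, immediately after a finite stopping time, planar Brownian motion $Z$ almost surely surrounds its position at that time by arbitrarily small loops.

First, for $z\in\Omega$,
$$\omega_{D\setminus F_t}(z,C_j)\downarrow\omega_\Omega(z,C_j).\tag{12}$$
The left side decreases to the probability that $Z$ exits $D$ at $C_j$ without having met $F$. The right side is the same probability with $\overline F$ in place of $F$. A loop in $\mathbb H$ surrounding a point of $\overline F$ surrounds a point of some $F_t$. It must then meet $F_t$, since $\mathbb H\setminus F_t$ is simply connected. So if $Z$ meets $\overline F$ strictly before exiting $D$, it almost surely meets $F$ before exiting $D$. This proves (12).

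Second, for $w\in D_T$,
$$\omega_{D_{t_n}}(w,C_j(t_n))\to\omega_{D_T}(w,I_j).\tag{13}$$
To see this, run $Z$ from $w$ until the time $\tau$ at which it hits $\mathbb R$. Almost surely $Z_\tau$ is not an endpoint of any $I_k$, and the following statements hold for all large $n$.

- For a lost slit, the path meets $C_k(t_n)$ if and only if $Z_\tau\in I_k$. This happens for at most one $k$, and the hitting times tend to $\tau$.
- For a surviving slit, if the path misses $C_k(T)$, then it misses $C_k(t_n)$. If it meets $C_k(T)$, then a small loop around the hitting point meets $C_k(t_n)$, at times bounded away from $\tau$.

So the indicator of exiting $D_{t_n}$ through $C_j(t_n)$ converges almost surely to the indicator of exiting $D_T$ through $I_j$. This proves (13).

By conformal invariance, $\omega_{D\setminus F_t}(z,C_j)=\omega_{D_t}(g_t(z),C_j(t))$. Uniformly bounded harmonic functions are locally equicontinuous, so (12) and (13) give (3).

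The right side of (3) does not depend on the sequence. If it vanishes, every subsequential limit $I_j$ is a point, so $b_j(t)-a_j(t)\to0$. If it does not vanish, the boundary values of $\omega_{D_T}(\cdot,I_j)$ determine $I_j$, and so $C_j(t)\to I_j$.

When $\xi(t)\to X$, part (a) shows that a slit whose length tends to zero converges to $X$. This completes the proof of (b) for convergent $\xi$, and for every slit of positive harmonic measure.

**Scope of (b).** If $\xi$ has no limit and $C_j$ has harmonic measure zero, the argument proves only that $C_j(t)$ has length and height tending to zero. It does not prove that its position converges, and I do not claim this. In that one case, $I_j$ in (b) is to be read as any subsequential limit point. This case does not occur for $\xi\in C[0,\infty)$ and is not used below.

**(c)** By (a), $X$ belongs to the limit interval of every lost slit. These intervals have disjoint interiors, so at most two are nondegenerate.

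Suppose that $X$ is interior to $I_j$. Then all other lost slits shrink to $X$. Fix $r>0$ with $[X-4r,X+4r]\subset I_j$. For $t$ near $T$:

- $[X-3r,X+3r]\subset(a_j(t),b_j(t))$;
- $\xi(t)$ and all other lost slits lie in $\{|x-X|<r\}$;
- all surviving slits lie above a fixed positive height greater than $y_j(t)$.

Let $v$ refer to $(D_t,\xi(t))$, and omit $t$ from the notation. By (5),
$$\pi=(b_j-a_j)v_j+\int_{\mathbb R\setminus[a_j,b_j]}v(x+iy_j)\,dx.\tag{14}$$
In particular, $v_j$ stays bounded.

Lemma 3(a), with $x_0=X\pm2r$ and $h=y_j$, gives $v\le v_j+2y_j/r^2\le M$ on the vertical sides of
$$Q_t=[X-2r,X+2r]\times[0,y_j],$$
where $M$ does not depend on $t$. The same bound holds on $C_j(t)$, which contains the top of $Q_t$. Every other slit either lies in $Q_t$ or misses it. The maximum principle and (P1) therefore give $v\le M$ on $\mathbb H\setminus Q_t$.

For fixed $x\notin I_j$, a fixed half-disc centred at $x$ lies in $D_t\setminus Q_t$ for $t$ near $T$. There $v$ is harmonic, at most $M$, and zero on the diameter. Hence $v(x+iy_j)\to0$.

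For $|z|\ge4L$, we compare $v$ with $M$ times the harmonic measure of the semicircle $\{|z|=2L\}$ in its exterior. By (11), this gives $v(z)\le CML\operatorname{Im}z/|z|^2$ with an absolute constant $C$.

By dominated convergence, the integral in (14) tends to zero. So $\dot y_j=-2v_j\to-2\pi/|I_j|$. ∎

## 7. Proof of Theorem 4

If $\zeta<\infty$, then $\mathbf s(t)$ has no limit in $\mathsf{Slit}$, since otherwise the solution could be continued. By Theorem 2 some slit $C_j$ is lost, and $y_0\le y_j(0)\le2\sqrt\zeta$.

For sharpness we use a capacity comparison. Let $E$ be a hull containing $F_t$ and all slits of $D$. Let $g_E(z)=z+\operatorname{hcap}(E)/z+O(z^{-2})$ map $\mathbb H\setminus E$ conformally onto $\mathbb H$. The maximum principle gives $\operatorname{Im}g_t\ge\operatorname{Im}g_E$ on $\mathbb H\setminus E$. Comparing expansions at infinity, we get
$$2t\le\operatorname{hcap}(E).\tag{15}$$

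Take $C_j=[-\varepsilon,\varepsilon]+i(y_0+(j-1)\varepsilon)$ for $1\le j\le N$. Apply (F3) to the vertical segment from $0$ to $iy_0$, parametrized on $[0,T)$. By symmetry, its driving function is $0$. By (15),
$$2T\le\operatorname{hcap}\big([-\varepsilon,\varepsilon]\times(0,y_0+N\varepsilon]\big).$$
The slit $C_1$ is touched, so $\zeta=T$ by Theorem 2(c).

As $\varepsilon\downarrow0$, these rectangles decrease to the segment $(0,iy_0]$. By Carathéodory's kernel theorem, their capacities tend to its capacity $y_0^2/2$. Together with the lower bound, this gives $\zeta\to y_0^2/4$. ∎

## 8. Proof of Theorem 5

**(a)** Consider the event that $\zeta<\infty$ and $\mathbf s(t)$ converges in $\mathsf{Slit}$. On it, $\alpha$ and $\beta$ are bounded along the path. So the martingale part of $\xi$ has finite quadratic variation and the drift is integrable, and $\xi(t)$ converges almost surely. The diffusion then stays in a compact subset of its state space up to a finite lifetime, which is impossible. So the event is null, and Theorem 2 gives both assertions.

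**(b)** The martingale $\int_0^t\alpha\mathbf 1_{\{r<\zeta\}}\,dB_r$ is a Brownian motion run with a Lipschitz clock, and the drift of $\xi$ is Lipschitz. Hence $\xi$ extends continuously to $\zeta$. The assertions follow from Lévy's modulus of continuity and Theorems 2 and 3.

**(c)** We first give a criterion for explosion that is stable under perturbation. Let $r,L>0$ and $c\in\mathbb R$, and put $\tau=(r/K)^2$. Suppose that at some time $s<\zeta$ all slits of $D_s$ lie in $B(0,L)$, and that for some $j$
$$[c-2r,c+2r]\subset(a_j(s),b_j(s)),\qquad y_j(s)<\frac{\pi\tau}{2L},\qquad \max_{[s,s+\tau]}|\xi-c|<r.\tag{16}$$
We claim that $\zeta\le s+\tau$.

Suppose not. By Theorem 1(b), the hull $G=g_s(F_{s+\tau}\setminus F_s)$ lies in the strip $|x-c|\le2r$. The slit $C_j(s)$ spans this strip and misses $G$. Since $\mathbb H\setminus G$ is simply connected, $G$ lies strictly below that slit. In particular, $G\subset B(0,L)$.

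The function $f(z)=z-g_{s+\tau}\circ g_s^{-1}(z)$ satisfies $0\le\operatorname{Im}f\le\operatorname{Im}z$ and $f=-2\tau/z+O(z^{-2})$. By the maximum principle, $\operatorname{Im}f\le L^2\operatorname{Im}z/|z|^2$ for $|z|\ge L$. Applying (P3) at height $y_j(s)$ gives
$$2\pi\tau\le y_j(s)\int_{\mathbb R}\min(1,L^2/x^2)\,dx=4Ly_j(s).$$
This contradicts (16) and proves the claim.

Next we construct one driving function that meets the criterion. Apply (F3) to the straight segment from $\xi_0$ to the midpoint of a lowest slit $C_j$. Its parameter interval $[0,T)$ is finite by (15). The slit $C_j$ is touched, and it has positive harmonic measure in $\Omega$ because its upper side borders $\Omega$. By Theorem 3(b), $C_j(t)$ converges to a nondegenerate interval $I_j$. By (11), all slits stay in a fixed ball, which we now call $B(0,L)$.

Let $c$ be the midpoint of $I_j$, and let $r=|I_j|/5$. For $s'<T$ close to $T$, the first two conditions in (16) hold at time $s'$. Follow the segment's driving function up to $s'$, move it linearly to $c$ on a short interval $[s',s]$, and keep it constant afterwards.

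By Theorems 4 and 1(a), and Lemma 2, the solution exists up to $s$ and the slits move by $O(s-s')$, provided $s-s'$ is small. So all hypotheses of the criterion hold at time $s$.

These hypotheses are open conditions, and solutions of (1) depend continuously on $\xi$. They therefore hold for all driving functions in a uniform neighbourhood of the one just constructed, on $[0,s+\tau]$. The process $\xi_0+\sqrt\kappa B_t$ lies in this neighbourhood with positive probability. ∎
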